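\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\one}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\inte}{int}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Entire solutions of diffusion-convection reaction equations
with sign-changing diffusivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a one-dimensional diffusion-convection equation with a monostable reaction and a diffusivity that changes sign once. Berti, Corli and Malaguti proved that, for either order of the signs, decreasing wavefronts exist exactly for a half-line of speeds. We remove the traveling-wave ansatz and find that the two orders behave in opposite ways. If the diffusivity passes from positive to negative and the equilibria are nondegenerate, then every continuous entire solution with values in $[0,1]$ is a wavefront or does not depend on space. Neither monotonicity nor any behavior at infinity is assumed. A counterexample shows that the nondegeneracy cannot be omitted. If the diffusivity passes from negative to positive, then every Lipschitz curve that is never slower than the minimal wavefront is the interface of an entire solution. In both cases, no front has a mean speed below the wavefront threshold.

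\medskip\noindent\textbf{AMS Subject Classification:} 35K65; 35B08, 35B53, 35C07, 35K57

\smallskip\noindent\textbf{Keywords:} Sign-changing diffusivity, entire solutions, Liouville theorem, wavefronts, transition fronts.
\end{abstract}

\section{Introduction}

We are concerned with the solutions of
\begin{equation}\label{e:E}
\rho_t+f(\rho)_x=\left(D(\rho)\rho_x\right)_x+g(\rho),\qquad (t,x)\in\R^2,
\end{equation}
that exist for all past and future times and take values in $[0,1]$. A dot denotes differentiation with respect to the density. We write $h=\dot f$ and $P(u)=\int_0^uD$. As in \cite{BCM}, we always assume
\begin{itemize}
\item[(f)] $f\in C^1[0,1]$, $f(0)=0$;
\item[(g)] $g\in C^0[0,1]$, $g>0$ in $(0,1)$, $g(0)=g(1)=0$;
\end{itemize}
together with one of the following conditions, where $\alpha,\beta\in(0,1)$:
\begin{itemize}
\item[$(\rm D_{pn})$] $D\in C^1[0,1]$, $D>0$ in $(0,\alpha)$, $D<0$ in $(\alpha,1)$;
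\item[$(\rm D_{np})$] $D\in C^1[0,1]$, $D<0$ in $(0,\beta)$, $D>0$ in $(\beta,1)$.
\end{itemize}
These forward-backward equations describe populations and crowds that disperse at some densities and aggregate at others.

Wavefronts were found for $f=0$ in \cite{MMMM} under $(\rm D_{pn})$ and in \cite{BZ} under $(\rm D_{np})$. Berti, Corli and Malaguti \cite{BCM} included convection. They proved that in both cases a decreasing wavefront exists if and only if its speed is at least a certain threshold, and that it is then unique up to shifts. Cantarini, Marcelli and Papalini \cite{CMP} allowed finitely many changes of sign and an accumulation term, and showed that $C^1$ profiles joining $1$ to $0$ are necessarily monotone. See also \cite{DJKZ,GM} for discontinuous coefficients and \cite{BCMs} for discontinuous profiles with a bistable reaction. All these papers deal with solutions of the form $\phi(x-ct)$.

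For the Fisher--KPP equation, wavefronts are only a small part of the entire solutions. Hamel and Nadirashvili \cite{HN} constructed an infinite-dimensional family, and their classification conjecture was recently proved by Guo, Wang and Zhou \cite{GWZ}. This family contains fronts that accelerate but none that decelerates, see Hamel and Rossi \cite{HR}. For forward-backward equations, the closest result we know is Gobbino's theorem \cite{Gob} that $C^1$ entire solutions of the one-dimensional Perona--Malik equation are stationary and affine.

Our main result classifies all entire solutions under $(\rm D_{pn})$, when the equilibria are nondegenerate: the only ones that depend on $x$ are the wavefronts. The idea is the following. The part of a solution below $\alpha$ obeys a forward equation, so on large scales its interface can only accelerate. The part above $\alpha$ obeys a backward equation, so the same interface can only decelerate. Under $(\rm D_{np})$, instead, the interface can be prescribed freely above the minimal speed.

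The proof of the classification uses the logarithmic rescaling of Evans and Souganidis \cite{ES} and a comparison with wave profiles, in the spirit of the intersection arguments of Sturm and Matano \cite{Mat}. It requires no regularity of the set $\{\rho=\alpha\}$, and $g$ need be neither concave nor Lipschitz.

The results are stated in Section \ref{s:main}. Sections \ref{s:pn} and \ref{s:np} treat the cases $(\rm D_{pn})$ and $(\rm D_{np})$. The counterexamples are built in Section \ref{s:ex}, and the bound on the mean speed is proved in Section \ref{s:speed}.

\section{Main results}\label{s:main}

\begin{definition}
An \emph{entire solution} is a continuous function $\rho:\R^2\to[0,1]$ such that $P(\rho)_x\in L^2_{\rm loc}(\R^2)$ and, in the sense of distributions,
\[
\cL\rho:=\rho_t+f(\rho)_x-P(\rho)_{xx}=g(\rho).
\]
It is a \emph{front with position $s$}, where $s:\R\to\R$ is Lipschitz, if $\rho(t,s(t)+\xi)$ tends to $1$ as $\xi\to-\infty$ and to $0$ as $\xi\to+\infty$, uniformly in $t$.
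\end{definition}

Such fronts are transition fronts in the sense of \cite{BH}. A \emph{decreasing wavefront} is a solution $\phi(x-ct)$ with $\phi$ continuous and non-increasing, $\phi(-\infty)=1$ and $\phi(+\infty)=0$. Increasing wavefronts are defined symmetrically.

We recall \cite[Theorems 2.1 and 2.2]{BCM}. Under $(\rm D_{pn})$ and
\begin{equation}\label{e:Dg}
\limsup_{u\to0^+}\frac{D(u)g(u)}{u}<\infty,\qquad
\limsup_{u\to1^-}\frac{D(u)g(u)}{u-1}<\infty,
\end{equation}
there is $c^*_{pn}\in\R$ such that a decreasing wavefront with speed $c$ exists if and only if $c\ge c^*_{pn}$. Its profile $\phi_c$ is unique up to shifts. Under $(\rm D_{np})$ the same holds with a threshold $c^*_{np}$, and \eqref{e:Dg} is not needed. In that case $\phi_c$ takes the value $\beta$ only once, and we normalize $\phi_c(0)=\beta$. Reflecting $x$ shows that increasing wavefronts in case $(\rm D_{pn})$ exist exactly for $c\le c_{*,pn}$, where $-c_{*,pn}$ is the threshold for the flux $-f$.

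Our nondegeneracy condition, which implies \eqref{e:Dg}, is
\begin{itemize}
\item[(ND)] $g$ is differentiable at $0$ and $1$, and $D(0)\dot g(0)\ne0$, $D(1)\dot g(1)\ne0$.
\end{itemize}

\begin{theorem}\label{t:pn}
Assume {\rm (f)}, {\rm (g)}, $(\rm D_{pn})$ and {\rm (ND)}. Up to translations, the entire solutions of \eqref{e:E} are exactly:
\begin{enumerate}[(i)]
\item the constants $0$ and $1$;
\item the solution $\rho=\rho(t)$ of $\rho'=g(\rho)$ with $\rho(0)=\alpha$;
\item one decreasing wavefront for each $c\ge c^*_{pn}$;
\item one increasing wavefront for each $c\le c_{*,pn}$.
\end{enumerate}
\end{theorem}

Thus the uniqueness and non-existence statements of \cite[Theorem 2.1]{BCM} hold among all entire solutions, not only among monotone traveling waves. It is natural to ask whether the assumptions of \cite{BCM} alone are enough for this. They are not.

\begin{theorem}\label{t:ex}
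Assume {\rm (f)}, {\rm (g)}, $(\rm D_{pn})$, $Dg\in C^1[0,1]$ and $\int_0^1du/g(u)<\infty$; in particular \eqref{e:Dg} holds. For every large $c$ and every small $\eps>0$ there is a front $\rho$, non-increasing in $x$, with
\[
\{\rho=\alpha\}=\{x=ct+\eps\sin t\}.
\]
\end{theorem}

We do not settle the degenerate cases between these two theorems, such as $\dot g(0)=0$, or $D(0)=0$ with $g$ Lipschitz. The next two results need no assumption beyond those of \cite{BCM}.

\begin{theorem}\label{t:np}
Assume {\rm (f)}, {\rm (g)} and $(\rm D_{np})$. Let $s:\R\to\R$ be any Lipschitz function with $c^*_{np}\le c_1\le s'\le c_2$ a.e. Then there is a front $\rho$ with position $s$, non-increasing in $x$, such that $\rho(t,s(t)+\xi)$ lies between $\phi_{c_1}(\xi)$ and $\phi_{c_2}(\xi)$ for all $t,\xi$. In particular, $\{\rho=\beta\}=\{x=s(t)\}$.
\end{theorem}

For $c_1=c_2$ this is the existence statement of \cite[Theorem 2.2]{BCM}. A similar freedom of the interface was found by de Pablo and V\'azquez \cite{dPV} for porous medium equations with a non-Lipschitz source. The constant $c^*_{np}$ in Theorem \ref{t:np} is optimal, by the following result.

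\begin{theorem}\label{t:speed}
Assume {\rm (f)}, {\rm (g)} and either $(\rm D_{pn})$ with \eqref{e:Dg}, or $(\rm D_{np})$. Let $c^*$ be $c^*_{pn}$ or $c^*_{np}$, respectively. Then the position of every front satisfies
\[
\underline c:=\liminf_{t_2-t_1\to+\infty}\frac{s(t_2)-s(t_1)}{t_2-t_1}\ge c^*.
\]
\end{theorem}

\section{Entire solutions with positive to negative diffusivities}\label{s:pn}

We first collect some facts that hold for both orders of the signs. We then compare an entire solution with wave profiles, determine its shape at infinity, and prove Theorem \ref{t:pn}.

\subsection{Preliminaries}

Two symmetries preserve each of our assumptions. The \emph{reflection} $x\mapsto-x$ replaces $f$ by $-f$. The \emph{reversal} $\rho\mapsto1-\rho(-t,-x)$, used for profiles in \cite{BCM}, replaces $D(u)$, $g(u)$, $f(u)$ by $-D(1-u)$, $g(1-u)$, $f(1)-f(1-u)$. We write $\wedge$ and $\vee$ for minimum and maximum.

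In the open set where $D(\rho)\neq0$, interior regularity \cite{LSU,Lie} gives successively that $\rho$ is H\"older continuous, that $\rho_x$ is H\"older continuous, and that $\rho\in W^{2,1}_{r,\rm loc}$ for all $r<\infty$. Where $D(\rho)>0$ we use the usual maximum principles for such strong solutions, including the pointwise inequality at a point of contact with a smooth function \cite[Chapter VII]{Lie}.

The next two lemmas are essentially known from the first-order reduction used in \cite{BCM,CMP}. We prove them because we also need speeds below the threshold. Let $(u_-,u_+)$ be the interval, $(0,\alpha)$ or $(\beta,1)$, where $D>0$.

\begin{lemma}\label{l:p}
For each $c\in\R$ there is a unique $p_c\in C^0[u_-,u_+]\cap C^1(u_-,u_+)$ with
\begin{equation}\label{e:p}
\dot p_c=c-h-\frac{Dg}{p_c},\quad p_c>0\quad\text{in }(u_-,u_+),\qquad p_c(u_+)=0.
\end{equation}
If $c_1\le c_2$, then $0\le p_{c_1}-p_{c_2}\le c_2-c_1$. This only requires $h$ and $Dg$ to be continuous, with $Dg>0$ in $(u_-,u_+)$, and $p_c$ depends continuously on them in the uniform norm.
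\end{lemma}

\begin{proof}
By Peano's theorem, the problem $\dot y=(c-h)\sqrt{2y^+}-Dg$, $y(u_+)=0$, has a solution on $[u_-,u_+]$. At interior points, $y\le0$ implies $\dot y<0$. Hence $y>0$ in $(u_-,u_+)$, and we take $p_c=\sqrt{2y}$.

The difference $d=p_{c_1}-p_{c_2}$ of any two solutions satisfies
\[
\dot d=c_1-c_2+\frac{Dg}{p_{c_1}p_{c_2}}\,d,\qquad d(u_+)=0.
\]
If $d$ were negative at a point, it would decrease from there on. So $d\ge0$ and $\dot d\ge c_1-c_2$, which gives the estimate and uniqueness. Continuous dependence follows from uniqueness and Ascoli's theorem applied to $y$.
\end{proof}

By \cite[Sections 3 and 4]{BCM}, with $c^*$ as in Theorem \ref{t:speed},
\begin{equation}\label{e:thr}
c\ge c^*\iff p_c(u_-)=0\text{ both for \eqref{e:E} and for its reversal}.
\end{equation}
In that case $D(\phi_c)\phi_c'=-p_c(\phi_c)$ wherever $u_-<\phi_c<u_+$.

In the rest of this section we assume $(\rm D_{pn})$ and (ND). After a Galilean change of frame and positive rescalings of $t$ and $x$, we may suppose that
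\begin{equation}\label{e:norm}
h(0)=0,\qquad D(0)=\dot g(0)=1 .
\end{equation}

\begin{lemma}\label{l:tail}
There is $c^+\ge2$ such that $p_c(0)=0$ if and only if $c\ge c^+$. For such $c$, both $p_c(u)/u$ and $\dot p_c(u)$ tend as $u\to0$ to the same root of $\lambda^2-c\lambda+1=0$, which is the smaller one if $c>c^+$. Moreover, $p_c\to0$ as $c\to+\infty$, and $\inf_{[\alpha/2,\alpha)}p_c/D>0$ for every $c$.
\end{lemma}

\begin{proof}
Let $\theta>0$ and $c\ge\max h+\theta+\theta^{-1}\sup_{(0,\alpha)}Dg/u$. Then $p_c-\theta u$ increases wherever it is positive, so $p_c\le\theta u$. Hence $p_c\to0$ as $c\to+\infty$, and $p_c(0)=0$ for large $c$.

If $p_c(0)=0$, then $r=p_c/u$ is bounded, because $\dot p_c\le c-h$, and
\[
u\dot r=c-h-r-\frac{Dg}{ur}.
\]
Near $u=0$, a positive level which is not a root can be crossed by $r$ in one direction only. So $r$ has a limit. This limit is a positive root, since otherwise $|u\dot r|$ would stay away from $0$ and $r$ would be unbounded. By \eqref{e:p}, $\dot p_c$ has the same limit. In particular $c\ge2$, and Lemma \ref{l:p} gives $c^+$. For $c>c^+$ the larger root is excluded, because it increases strictly with $c$ while $p_c\le p_{c^+}$.

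Finally, fix $c$ and take $\theta>0$ so small that $c-h-g/\theta<\theta\dot D$ in $[\alpha/2,\alpha]$. There, $\theta D-p_c$ increases wherever it is positive, and it vanishes at $\alpha$. Thus $p_c\ge\theta D$.
\end{proof}

Let $-c^-\ge2$ be the corresponding threshold for the reflected equation, and set $\ell^\pm=1/c^\pm$. For $\ell\ne0$ define
\[
q=q_\ell=\frac{p_{1/|\ell|}}{|\ell|D},\qquad
\tau(u)=-\int_u^\alpha\frac{d\sigma}{q(\sigma)},\qquad
a=\frac{d(Dq)}{du},\qquad b=h+2\ell a,
\]
where $p$ refers to the reflected equation if $\ell<0$. Then
\begin{equation}\label{e:q}
\ell^2a=1-\ell h-\frac gq,\qquad (Dq)(\alpha^-)=0,\qquad \inf_{[\alpha/2,\alpha)}q>0 .
\end{equation}
With $q_0=g$, the product $\ell q_\ell(u)$ is continuous in $\ell\in\R$. If $\ell>\ell^+$, then $q>0$ in $[0,\alpha)$ and $\tau$ is bounded. If $\ell\in(\ell^-,\ell^+)\setminus\{0\}$, we write $\ell=\lambda/\omega$ with $|\lambda|<1$ and $\omega=1+\lambda^2$. Then Lemma \ref{l:tail} gives
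\begin{equation}\label{e:lim}
a(u)\to\omega,\qquad b(u)\to2\lambda,\qquad \frac{\tau(u)}{\log u}\to\frac1\omega\qquad\text{as }u\to0 .
\end{equation}

\subsection{Comparison with the profiles}

Let $\rho$ be an entire solution and $v=\rho\wedge\alpha$. For $\ell\ne0$ we introduce the \emph{phase}
\[
Z=\tau(v)-t+\ell x .
\]
We use it only when $\tau$ is bounded or $\rho>0$ everywhere, so that $Z$ is continuous on $\R^2$. In $\{\rho<\alpha\}$, the function $\sigma=\tau(\rho)$ solves $\sigma_t+h\sigma_x=D\sigma_{xx}+a\sigma_x^2+g/q$, with coefficients evaluated at $\rho$. By \eqref{e:q} we get
\begin{equation}\label{e:Z}
\cM Z:=Z_t-DZ_{xx}+bZ_x=aZ_x^2\qquad\text{in }\{\rho<\alpha\}.
\end{equation}
The next proposition carries the maximum principle for \eqref{e:Z} across the level $\alpha$. Open sets, boundaries and components in a half-plane $\Pi=\{t\le t_0\}$ are always meant relative to $\Pi$.

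\begin{proposition}\label{p:max}
Let $\Omega$ be a bounded open subset of $\Pi$, let $A=\Omega\cap\{\rho<\alpha\}$ and $k\in\R$.
\begin{enumerate}[(i)]
\item If $Z\le k$ on $\partial\Omega$, then $Z\le k$ in $\Omega$.
\item If $Z\ge k$ on $\partial\Omega\cap\overline A$, then $Z\ge k$ in $A$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Phi$ be the inverse of $\tau$, extended by $\alpha$ to $[0,\infty)$. Consider $\phi=\Phi(\kappa t-\ell x+\text{const})$ in the set where the argument exceeds $\tau(\alpha/2)$. By \eqref{e:q}, the flux $P(\phi)_x$ is continuous and
\[
\cL\phi=\Gamma:=\bigl(g(\phi)+(\kappa-1)q(\phi)\bigr)\one_{\{\phi<\alpha\}}\in L^1_{\rm loc}.
\]
We claim that
\begin{equation}\label{e:Kato}
\begin{aligned}
\cL v-\cL(v\wedge\phi)&\le(g(v)-\Gamma)\one_{\{v>\phi\}},\\
\cL\phi-\cL(v\wedge\phi)&\le(\Gamma-g(v))\one_{\{v<\phi\}}.
\end{aligned}
\end{equation}
For $j<\alpha$, the function $w=\rho\wedge\phi\wedge j$ is locally a minimum of $W^{2,1}_r$ functions with values in $[0,\alpha)$. Since $P$ increases there, the singular part of $P(w)_{xx}$ is nonpositive (Kato's inequality). Also, $g(\rho)=\Gamma$ a.e.\ on $\{\rho=\phi<\alpha\}$. Letting $j\uparrow\alpha$ we obtain
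\begin{equation}\label{e:min}
\cL(v\wedge\phi)\ge g(v)\one_{\{v<\phi\}}+\Gamma\one_{\{\phi\le v\}}
=g(v)\one_{\{v\le\phi,\,v<\alpha\}}+\Gamma\one_{\{\phi<v\}}.
\end{equation}
This proves the second inequality in \eqref{e:Kato}.

On $[\alpha,1]$ the function $P$ decreases, so the same argument gives $\cL(\rho\vee j)\ge g(\rho)\one_{\{\rho>j\}}$ for $j>\alpha$. Letting $j\downarrow\alpha$ we find $\cL v=\cL\rho-\cL(\rho\vee\alpha)\le g(v)$. Together with \eqref{e:min}, this gives the first inequality in \eqref{e:Kato} with the additional term $g(\alpha)\one_{\{v=\phi=\alpha\}}$ on the right. In particular, the left-hand side is a measure whose positive part is absolutely continuous. It vanishes in the interior of the half-plane $\{\phi=\alpha\}$, so the additional term can be dropped. The claim is proved.

Suppose that (i) fails. For small $\eps>0$, the maximum $m$ of $Z-\eps t$ over $\overline\Omega$ is attained only on a compact subset of $\Omega$. By \eqref{e:Z} and the maximum principle, $v=\alpha$ on this subset. As $\delta\downarrow0$, the nonempty open set $G=\Omega\cap\{Z-\eps t>m-\delta\}$ shrinks to it. Take
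\[
\phi=\Phi\bigl((1+\eps)t-\ell x+m-\delta\bigr).
\]
In a neighborhood of $\overline G$ we have $\{v>\phi\}=G$. On $G$, both $v$ and $\phi$ tend uniformly to $\alpha$ as $\delta\downarrow0$. So, by \eqref{e:q}, $\Gamma=g(\phi)+\eps q(\phi)\ge g(v)$ in $G$ for small $\delta$. Integrating the first inequality in \eqref{e:Kato} in $x$, we see that $\int(v-\phi)\one_G\,dx$ is non-increasing for $t<t_0$. It vanishes for very negative $t$. Hence $G$ is empty, a contradiction.

If (ii) fails, let $m$ be the minimum of $Z+\eps t$ over $\overline A$. For small $\eps$ it is attained only in $\Omega\cap\{v=\alpha\}$. Take
\[
G=A\cap\{Z+\eps t<m+\delta\},\qquad \phi=\Phi\bigl((1-\eps)t-\ell x+m+\delta\bigr).
\]
For small $\delta$ we have $\overline G\subset\Omega$, $\{v<\phi\}=G$ near $\overline G$, and $\Gamma\le g(v)$ in $G$. The second inequality in \eqref{e:Kato} gives the same contradiction.
\end{proof}

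\begin{lemma}\label{l:sep}
Let $x_0<x_1<x_2$ and $Z(t_0,x_1)>k$. Then no path in $\Pi\cap\{Z\le k\}$ joins $(t_0,x_0)$ to $(t_0,x_2)$.
\end{lemma}

\begin{proof}
Such a path would enclose the component of $\Pi\cap\{Z>k\}$ containing $(t_0,x_1)$. This component would be bounded, contrary to Proposition \ref{p:max}(i).
\end{proof}

\begin{proposition}\label{p:grad}
Every entire solution satisfies
\begin{equation}\label{e:grad}
-\ell^+q_{\ell^+}(\rho)\le\rho_x\le-\ell^-q_{\ell^-}(\rho)\qquad\text{in }\{\rho<\alpha\}.
\end{equation}
Either $\rho\equiv0$, or $\rho>0$ everywhere and, for some constant $C$,
\begin{equation}\label{e:lip}
|\log\rho(z)-\log\rho(z')|\le C(1+|z-z'|),\qquad z,z'\in\R^2 .
\end{equation}
\end{proposition}

\begin{proof}
Let $\ell>\ell^+$, so that $-B\le\tau\le0$ for some $B$. We show that $Z$ is non-decreasing in $x$. Then \eqref{e:grad} follows by letting $\ell\downarrow\ell^+$ and by reflection.

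Suppose that $x_1<x_2$ and $Z(t_0,x_1)>k_1>k_2>Z(t_0,x_2)$. Let $\Omega$ be the component of $\Pi\cap\{Z<k_2\}$ containing $(t_0,x_2)$, and put $y=\ell x-t-k_1$. On the convex set $\Pi\cap\{y\le0\}$ we have $Z\le k_1$. By Lemma \ref{l:sep}, $\Omega$ does not meet this set. Hence
\[
0<y<B\quad\text{and}\quad\tau(v)<k_2-k_1<0\qquad\text{in }\Omega.
\]
So $\rho$ stays below a constant smaller than $\alpha$ in $\Omega$. There $D$ is bounded away from $0$, and $a$, $b$, $Z$ are bounded.

For large $N$ and $\nu=e^{-NB}/2$, the functions $W=e^{N(k_2-Z)}-1$ and $\Psi=e^{-\nu t}(2-e^{-Ny})$ satisfy in $\Omega$
\begin{align*}
\cM W&=-N(W+1)(a+ND)Z_x^2\le0,\\
e^{\nu t}\cM\Psi&\ge N(ND\ell^2+b\ell-1)e^{-Ny}-2\nu\ge0 .
\end{align*}
Now $W$ is bounded and vanishes on $\partial\Omega$, while $\Psi\ge e^{-\nu t}\to\infty$ as $t\to-\infty$. The maximum principle gives $W\le\eps\Psi$ in $\Omega$ for every $\eps>0$. This contradicts $W(t_0,x_2)>0$.

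By \eqref{e:grad} and Lemma \ref{l:tail}, $|\rho_x|\le C_1\rho$ where $\rho\le\alpha/2$. So each $\rho(t,\cdot)$ is either identically zero or positive. Consider a maximal open interval of times where it is positive, and let $w=\log(\rho\wedge\frac\alpha2)$. Then $|w_x|\le C_1$ and
\[
w_t=(Dw_x)_x+Dw_x^2-hw_x+g(\rho)/\rho\qquad\text{in }\{\rho<\alpha/2\}.
\]
Let $\hat w$ be the convolution of $w$ in $x$ with a smooth probability density supported in $(-1,1)$. The equation shows that $\hat w_t$ is bounded where $\hat w<m:=\log\frac\alpha2-2C_1$. Thus $\hat w\wedge m$ is Lipschitz in $(t,x)$, and it differs from $\log\rho$ by a bounded function. This proves \eqref{e:lip} on our interval of times. By the continuity of $\rho$, that interval has no finite endpoint.
\end{proof}

\subsection{The shape of an entire solution at infinity}

From now on, $\rho$ is neither of the constants $0$ and $1$. By Proposition \ref{p:grad} and reversal, $0<\rho<1$ and \eqref{e:lip} also holds for $1-\rho$. Every sequence $R_n\to\infty$ therefore has a subsequence along which, with $\rho_n(z)=\rho(R_nz)$,
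\[
J_n:=\frac{\log\rho_n}{R_n}\to J,\qquad \frac{\log(1-\rho_n)}{R_n}\to\tilde J
\]
locally uniformly. We call $(J,\tilde J)$ a \emph{blow-down}. Both functions are Lipschitz, nonpositive and zero at the origin, and they do not change if $\rho$ is translated. Put
\[
F=\{J=0\},\qquad\tilde F=\{\tilde J=0\},\qquad O=\{J<0\}.
\]
In $\{\rho_n<\alpha\}$ we have, with coefficients evaluated at $\rho_n$,
\begin{equation}\label{e:Jn}
\partial_tJ_n=\frac{D}{R_n}\partial_x^2J_n+(D+\rho_n\dot D)(\partial_xJ_n)^2-h\,\partial_xJ_n+\frac{g}{\rho_n}.
\end{equation}
Since $\rho_n\to0$ locally uniformly in $O$, the limit $J$ is a viscosity solution of $J_t=J_x^2+1$ in $O$. By the cone-of-dependence theorem \cite{CL}, it is given locally in $O$, for small $r>0$, by the Hopf--Lax formula
\[
J(z)=\max_{\mu\in\R}\bigl\{J(z-re_\mu)+r(1-\mu^2)\bigr\},\qquad e_\mu:=(1,2\mu).
\]
We use two standard consequences.
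\begin{itemize}
\item[(J1)] The function $r\mapsto J(z+re_\mu)$ has slope at least $1-\mu^2$ wherever it is negative. Hence, for all $z\in\R^2$, $|\mu|\le1$ and $r\ge0$,
\[
J(z+re_\mu)\ge\min\{0,\,J(z)+r(1-\mu^2)\}.
\]
\item[(J2)] Each $z\in O$ has a \emph{characteristic slope} $\mu$, meaning that $J(z-re_\mu)=J(z)-r(1-\mu^2)$ for $r\ge0$, as long as the segment stays in $O$.
\end{itemize}
In (J2), consecutive maximizing segments have the same slope. Otherwise, cutting the corner would contradict (J1), since $1-\mu^2$ is strictly concave.

\begin{lemma}\label{l:spread}
For every blow-down, $\inte F\cap\tilde F=F\cap\inte\tilde F=\emptyset$. Moreover $F+\cC\subset F$, where $\cC=\{(t,x):t\ge0,\ c^-t\le x\le c^+t\}$.
\end{lemma}

\begin{proof}
We first show, as in \cite{ES}, that $\liminf\rho_n(z)\ge\alpha$ for $z\in\inte F$. Let $z_n$ minimize $J_n+|\cdot-z|^2$ over a small closed ball centered at $z$. Then $z_n\to z$ and $\rho_n(z_n)\le\rho_n(z)$. If $\rho_n(z)\le j<\alpha$ along a subsequence, then \eqref{e:Jn} at the contact point $z_n$ gives $g(\rho_n(z_n))/\rho_n(z_n)\le o(1)$. This is impossible, because $\inf_{(0,j]}g(u)/u>0$.

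By reversal, $\rho_n\to\alpha$ in $\inte F\cap\inte\tilde F$. But \eqref{e:E} shows that $g(\rho_n)\to0$ in distributions, whereas $g(\alpha)>0$. So this intersection is empty. By (J1), $F+\{|x|\le2t\}\subset F$, so $F$ is the closure of its interior. The same holds for $\tilde F$, and the first assertion follows. In particular,
\begin{equation}\label{e:one}
\rho_n\to1\quad\text{locally uniformly in }\inte F.
\end{equation}

Now let $(t_1,x_1)\in\inte F$, $0<c<c^+$ and $T>0$. Take $\ell=1/c$, so that $-B\le\tau\le0$. We apply Proposition \ref{p:max}(ii) with
\[
\Omega=R_n\bigl((t_1,t_1+T]\times(x_1,x_1+cT)\bigr),\qquad k=R_n(\ell x_1-t_1)-B .
\]
On the bottom and on the right side of $\Omega$ we have $Z\ge k$. On the left side $\rho>\alpha$ for large $n$, by \eqref{e:one}. Therefore $\ell x-t\ge Z\ge k$ at all points of $\Omega$ where $\rho<\alpha$. If $0<y<cr<cT$, it follows that $\rho_n(t_1+r,x_1+y)\ge\alpha$ for large $n$, so this point belongs to $F$. We conclude by letting $c\uparrow c^+$ and $T\to\infty$, reflecting, and taking closures.
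\end{proof}

\begin{lemma}\label{l:half}
For every blow-down, $F$ contains a half-plane.
\end{lemma}

\begin{proof}
Suppose first that some $z\in O$ has a characteristic slope with $|\mu|<1$. Then $J$ decreases along $z-re_\mu$, so (J2) holds for all $r\ge0$. Apply (J1) to the segment from $z-re_\mu$ to $z+(t,x)$, for large $r$. Since
\[
-r(1-\mu^2)+(t+r)-\frac{(x+2\mu r)^2}{4(t+r)}\to(1+\mu^2)t-\mu x\qquad\text{as }r\to\infty,
\]
we get $J(z+(t,x))\ge\min\{0,\,J(z)+(1+\mu^2)t-\mu x\}$. The assertion follows.

Suppose now that all characteristic slopes satisfy $|\mu|\ge1$. Let $\Lambda^\pm$ be the root of $\lambda^2-c^\pm\lambda+1=0$ with $|\Lambda^\pm|\ge1$. By \eqref{e:grad} and Lemma \ref{l:tail}, $\Lambda^-\le-J_x\le\Lambda^+$ in $O$. Let $\psi\in C^1$ touch $J$ from above at $z\in O$, and let $\mu$ be a characteristic slope at $z$. By (J1) and (J2), at $z$ we have $\psi_t+2\nu\psi_x\ge1-\nu^2$ for all $\nu$, with equality for $\nu=\mu$. Hence $\psi_x=-\mu$ and $\psi_t=1+\mu^2$, and $\mu\in[\Lambda^-,-1]\cup[1,\Lambda^+]$. For these $\mu$ we have $1+\mu^2\le\max\{c^-\mu,c^+\mu\}$. Thus, in the viscosity sense,
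\begin{equation}\label{e:slow}
J_t\le\max\{-c^-J_x,\,-c^+J_x\}\qquad\text{in }O.
\end{equation}

Take $z\in O$ (if $O$ is empty there is nothing to prove) and set $m=-J(z)$. By Lemma \ref{l:spread}, $z-\cC\subset O$. The cone-of-dependence theorem for \eqref{e:slow} gives, for every $r>m$, a number $y_r\in[c^-r,c^+r]$ with $J(z-(r,y_r))\ge-m$. By (J1) with $\mu=0$, the point $z_r=z-(r-m,y_r)$ lies in $F$. Since $z\notin F$, we have $(r-m,y_r)\notin\cC$.

Up to reflection, then, $c^+(r-m)<y_r\le c^+r$ along a sequence $r\to\infty$. Along this sequence, the cones $z_r+\cC\subset F$ cover the half-plane $z+\{x\le c^+(t-m)\}$.
\end{proof}

We can now combine the forward and the backward regions.

\begin{proposition}\label{p:flat}
There are a blow-down and a number $\ell_0\in[\ell^-,\ell^+]$ such that $F=H:=\{t\ge\ell_0x\}$ and $\tilde F=-H$. Writing $\ell_0=\lambda_0/\omega_0$, with $|\lambda_0|\le1$ and $\omega_0=1+\lambda_0^2$, we have
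\begin{equation}\label{e:upper}
J(t,x)\le\omega_0(t-\ell_0x)\qquad\text{in }\R^2.
\end{equation}
\end{proposition}

\begin{proof}
Take any blow-down. By Lemma \ref{l:half} and reversal, each of $F$ and $\tilde F$ contains a half-plane. A subsequential limit of $(J(rz)/r,\tilde J(rz)/r)$ as $r\to\infty$ is again a blow-down, by a diagonal argument. For this new blow-down, $F$ and $\tilde F$ contain closed half-planes whose boundaries pass through the origin. By Lemma \ref{l:spread}, these half-planes are opposite and coincide with $F$ and $\tilde F$. Since $\cC\subset F$, the set $F$ has the stated form.

Inequality \eqref{e:upper} is trivial in $H$. From a point outside $H$, follow the direction $e_\mu$, with $|\mu|<1$, until $H$ is reached. Then (J1) gives
\[
J(t,x)\le\frac{1-\mu^2}{1-2\mu\ell_0}\,(t-\ell_0x).
\]
The fraction tends to $\omega_0$ as $\mu\to\lambda_0$, also when $|\lambda_0|=1$.
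\end{proof}

\subsection{The classification}

Flatness along a single sequence of scales determines the solution exactly.

\begin{proposition}\label{p:exact}
With $\ell_0$ as in Proposition \ref{p:flat}, we have $\rho_x=-\ell_0q_{\ell_0}(\rho)$ in $\{\rho<\alpha\}$.
\end{proposition}

\begin{proof}
By reflection, it suffices to prove that $\rho_x\ge-\ell_0q_{\ell_0}(\rho)$. If $\ell_0=\ell^+$, this is \eqref{e:grad}. Otherwise, by continuity in $\ell$, it suffices to show that $Z_x\ge0$ in $\{\rho<\alpha\}$ for each $\ell\in(\ell_0,\ell^+)\setminus\{0\}$. Write $\ell=\lambda/\omega$ as in \eqref{e:lim}, and note that $\lambda>\lambda_0$.

Suppose that this fails. After a translation, there are $x_1<x_2$ and $k$ with
\[
Z(0,x_1)>k>Z(0,x_2),\qquad\rho(0,x_2)<\alpha .
\]
Let $\Pi=\{t\le0\}$, let $\Omega$ be the component of $\Pi\cap\{Z<k\}$ containing $(0,x_2)$, and let $A=\Omega\cap\{\rho<\alpha\}$. Set $A_n=A/R_n$, where $R_n$ gives the blow-down of Proposition \ref{p:flat}.

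\smallskip\emph{Step 1: the location of $A_n$.}
By \eqref{e:lim} and \eqref{e:upper}, we have locally uniformly
\[
\frac{Z(R_nz)}{R_n}\to\frac{J}{\omega}-t+\ell x
\le\frac{\omega_0(t-\ell_0x)-\omega(t-\ell x)}{\omega}
=\frac{\lambda-\lambda_0}{\omega}\bigl(x-(\lambda+\lambda_0)t\bigr).
\]
Let $\Sigma=\Pi\cap\{x<(\lambda+\lambda_0)t\}$, and let $\Sigma'$ be a compact convex subset of $\Sigma$ containing $(0,-1)$. For large $n$ we have $Z<k$ in $R_n\Sigma'$, and Lemma \ref{l:sep} shows that $A_n\cap\Sigma'=\emptyset$. Together with \eqref{e:one}, this implies that every limit of points $z_n\in A_n$ satisfies
\[
x\ge(\lambda+\lambda_0)t,\qquad t\le\ell_0x .
\]
Equivalently, $\omega(t-\ell x)\le\omega_0(t-\ell_0x)\le0$. Since $|\ell_0(\lambda+\lambda_0)|<1$, both equalities hold only at the origin. So $t-\ell x<0$ at every other limit point. As $\tau(\rho)<k+t-\ell x$ in $A$, we conclude that
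\begin{equation}\label{e:small}
\rho_n\to0\ \text{ uniformly in }A_n\cap K,\quad\text{for every compact }K\subset\Pi\setminus\{0\}.
\end{equation}

\emph{Step 2: $Z$ is almost $k$ on large half-circles.}
In $A_n$ define
\[
W_n(z)=1-e^{(Z(R_nz)-k)/2}\in(0,1).
\]
We claim that $W_n\to0$ uniformly in $A_n\cap K$, for every $K$ as in \eqref{e:small}. By \eqref{e:Z}, $\cM e^{Z/2}=\frac12e^{Z/2}(a-\frac D2)Z_x^2$, which is nonnegative where $\rho$ is small. So, for large $n$,
\begin{equation}\label{e:Wn}
\partial_tW_n-\frac D{R_n}\partial_x^2W_n+b\,\partial_xW_n\le0\qquad\text{in }A_n\cap K,
\end{equation}
and $b\to2\lambda$ uniformly there. Also, $W_n$ vanishes on $\partial A_n\cap K$. Indeed, $\rho_n<\alpha$ at such points by \eqref{e:small}, so they belong to $\partial\Omega/R_n$.

Let $z_n=(t_n,x_n)\in A_n\cap K$ converge to $z_*=(t_*,x_*)$ along a subsequence. Since $\lambda>\lambda_0$, there is $T>0$ with $z_*-Te_\lambda\in\Sigma$. The segment from this point to $z_*$ avoids the origin. Put $y=x-x_*-2\lambda(t-t_*)$. For small $r>0$ and large $n$, the tubes
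\[
\{t_*-T\le t\le t_n,\ |y|\le r\}
\]
contain $z_n$ and lie in a fixed compact subset of $\Pi\setminus\{0\}$. By Step 1, their common bottom does not meet $A_n$. For a suitable sequence $\eps_n\downarrow0$, the function
\[
\Psi_n=y^2/r^2+\eps_n(t-t_*+T)
\]
is a supersolution of \eqref{e:Wn} in the part of $A_n$ inside the tube. It is nonnegative, and at least $1$ on the sides. Hence $W_n(z_n)\le\Psi_n(z_n)\to0$, which proves the claim.

\smallskip\emph{Step 3: conclusion.}
By Step 2, $Z\ge k-o(1)$ on $\overline A\cap\{|z|=R_n\}$, and $Z=k$ on $\partial\Omega$. Proposition \ref{p:max}(ii), applied in $\Omega\cap\{|z|<R_n\}$, gives $Z(0,x_2)\ge k-o(1)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:pn}]
The listed functions are entire solutions. For the wavefronts this follows from \cite{BCM}, since their flux is bounded.

Conversely, let $\rho$ be an entire solution other than $0$ and $1$. Inserting the identity of Proposition \ref{p:exact} into \eqref{e:Z}, or into \eqref{e:E} if $\ell_0=0$, we find
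\[
(\rho_t,\rho_x)=q_{\ell_0}(\rho)\,(1,-\ell_0)\qquad\text{in }\{\rho<\alpha\}.
\]
So, in this set, $\rho$ is locally constant in the direction of $\partial H$ and locally increasing in the directions pointing into $H$. This conclusion is invariant under linear changes of variables, hence independent of the normalization \eqref{e:norm}.

Along the same sequence $R_n$, the reversed solution has a blow-down with zero set $-\tilde F=H$. The proofs of \eqref{e:upper} and of Proposition \ref{p:exact} apply to it. Thus the same conclusion holds for $\rho$ in $\{\rho>\alpha\}$.

On each line parallel to $\partial H$, the function $\rho$ is continuous, and locally constant where it differs from $\alpha$. It is therefore constant on that line. Hence $\rho=\psi(t-\ell_0x)$, where $\psi$ is continuous and locally increasing where $\psi\ne\alpha$. So $\psi$ is non-decreasing. Its limits are $0$ and $1$, since $\rho_n\to0$ outside $H$ and $\rho_n\to1$ in $\inte H$.

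If $\ell_0=0$, then $\psi'=g(\psi)$ and we are in case (ii). Otherwise $\rho$ is a wavefront, and \cite[Theorem 2.1]{BCM} shows that we are in case (iii) or (iv).
\end{proof}

\section{Entire solutions with negative to positive diffusivities}\label{s:np}

Here we assume $(\rm D_{np})$. We solve a Dirichlet problem on each side of the curve $x=s(t)$ and check that no flux crosses the curve.

\begin{proof}[Proof of Theorem \ref{t:np}]
We may suppose that $c_1<c_2$. Put $\xi=x-s(t)$.

\smallskip\emph{Step 1: approximate profiles.}
On $[\beta,1]$, approximate $D$, $g$, $h$ uniformly by smooth functions $D_n$, $g_n$, $h_n$, with $D_n>0$ in $[\beta,1]$, $g_n>0$ in $[\beta,1)$ and $g_n(1)=0$. Let $p_{c,n}$ be given by Lemma \ref{l:p} for these coefficients, and define the profiles $\phi_{c,n}$ on $(-\infty,0]$ by
\[
\int_\beta^{\phi_{c,n}(\xi)}\frac{D_n}{p_{c,n}}\,du=-\xi .
\]
They do not reach $1$, by uniqueness for the smooth profile equation. Lemma \ref{l:p} gives $\phi_{c_2,n}\le\phi_{c_1,n}$ and $p_{c,n}\to p_c$ uniformly. By \eqref{e:p}, the primitives of the positive functions $D_ng_n/p_{c,n}$ converge uniformly to that of $Dg/p_c$. Since $g>0$ in $[\beta,1)$, it follows that $\int_\beta^uD_n/p_{c,n}\to\int_\beta^uD/p_c$ for $u<1$. Hence $\phi_{c_i,n}\to\phi_{c_i}$ in $(-\infty,0]$ for $i=1,2$.

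\smallskip\emph{Step 2: the region $x<s(t)$.}
Choose smooth functions $s_n\to s$, locally uniformly, with $c_1\le s_n'\le c_2$ and $s_n'=c_1$ for $t\le-n$. Let $u_n$ be the bounded classical solution \cite{LSU} of the approximate equation in $\{x<s_n(t)\}$ such that
\[
u_n(t,s_n(t))=\beta,\qquad u_n=\phi_{c_1,n}(x-s_n(t))\quad\text{for }t\le-n .
\]
Because the profiles decrease, $\phi_{c_1,n}(x-s_n(t))$ is a supersolution and $\phi_{c_2,n}(x-s_n(t))$ is a subsolution. Thus
\begin{equation}\label{e:sand}
\phi_{c_2,n}(x-s_n(t))\le u_n(t,x)\le\phi_{c_1,n}(x-s_n(t)).
\end{equation}
The functions $\partial_tu_n+c_i\partial_xu_n$ solve the linearized equation and are bounded on bounded time intervals. On the boundary and at $t=-n$ they equal $(c_i-s_n')\partial_xu_n$, and $\partial_xu_n\le0$ there. The maximum principle gives
\[
-c_1\partial_xu_n\le\partial_tu_n\le-c_2\partial_xu_n .
\]
In particular $\partial_xu_n\le0$ and $|\partial_tu_n|\le C|\partial_xu_n|$.

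Let $P_n(u)=\int_\beta^uD_n$. The equation yields $|\partial_x^2P_n(u_n)|\le C(1+|\partial_xu_n|)$, and the right-hand side has uniformly bounded integral over unit intervals in $x$. So $\partial_xP_n(u_n)$ is uniformly bounded, and then so is $\partial_tP_n(u_n)$. Since $P$ is strictly increasing in $[\beta,1]$, a subsequence of $u_n$ converges locally uniformly. The limit $\rho$ solves \eqref{e:E} in $\{\xi<0\}$, is non-increasing in $x$, and $P(\rho)$ is Lipschitz. By \eqref{e:sand}, $\phi_{c_2}(\xi)\le\rho\le\phi_{c_1}(\xi)$.

\smallskip\emph{Step 3: pasting.}
Apply Steps 1 and 2 to the reversed equation and the curve $-s(-t)$. This defines a solution $\rho$ in $\{\xi>0\}$ with the same regularity and monotonicity, and with $\phi_{c_1}(\xi)\le\rho\le\phi_{c_2}(\xi)$. The flux of $\phi_{c_i}$ vanishes at $\xi=0$, by \eqref{e:thr}. Therefore, uniformly in $t$,
\[
\rho-\beta=o(1),\qquad P(\rho)-P(\beta)=o(|\xi|)\qquad\text{as }\xi\to0 .
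\]
Let $\chi$ be smooth, with $\chi=0$ near $0$ and $\chi=1$ outside $[-1,1]$. For $\zeta\in C_0^\infty(\R^2)$, test the equation with $\zeta\chi(\xi/\eps)$, after subtracting $\beta$, $f(\beta)$, $P(\beta)$ from $\rho$, $f(\rho)$, $P(\rho)$. The terms containing derivatives of $\chi$ are $o(1/\eps)$ on a set of measure $O(\eps)$. Letting $\eps\to0$ shows that $\rho$ is an entire solution.
\end{proof}

\section{Examples}\label{s:ex}

\begin{example}\rm
Let $f$ satisfy (f), and let $g(u)=u(1-u)$. If $D(u)=1-2u$, then every entire solution that depends on $x$ is a wavefront, by Theorem \ref{t:pn}. If $D(u)=2u-1$, then Theorem \ref{t:np} gives fronts that accelerate, fronts that decelerate and fronts with no asymptotic speed.
\end{example}

\begin{example}\rm
The functions $D(u)=u(1-u)(1-2u)$ and $g(u)=\sqrt{u(1-u)}$ satisfy the assumptions of Theorem \ref{t:ex}. So Theorem \ref{t:pn} becomes false, even for $f=0$, if (ND) is replaced by \eqref{e:Dg}.
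\end{example}

To prove Theorem \ref{t:ex} we solve for the position $X(t,u)$ of the level $u$, starting from $u=\alpha$. The weighted estimates are borrowed from proofs of the abstract Cauchy--Kowalevski theorem \cite{Caf}.

\begin{proof}[Proof of Theorem \ref{t:ex}]
\emph{Step 1: an ordinary differential equation.}
Put $G=Dg$ and $M=\max|h|+2$. Given a continuous complex function $V(u)$ with $|V-c|\le1$, consider
\begin{equation}\label{e:m}
G\dot m=N:=m^2(m-V+h)+\dot Gm\qquad\text{in }(0,\alpha)\cup(\alpha,1).
\end{equation}
On each of the two intervals, introduce $r$ by $dr=-du/G$. Then $r$ increases as $u$ moves away from $\alpha$, $r\to-\infty$ as $u\to\alpha$, and $dm/dr=-N$. For $|m-c|\le M$ and large $c$ we have
\[
N=c^2(m-V+h)+O(c),\qquad \operatorname{Re}\partial_mN\ge c^2/2,\qquad|\partial_VN|\le2c^2 .
\]
So the disc $|m-c|\le M$ is forward invariant, and solutions in it approach each other at rate at least $c^2/2$. Hence exactly one solution $m$ stays in the disc for all $r$. It is the limit, as $r_0\to-\infty$, of the solutions with $m(r_0)=c$. It is real if $V$ is real, and it is holomorphic in any parameter in which $V$ is. The value $m(u)$ depends only on the values of $V$ in the interval $I_u$ between $\alpha$ and $u$, and
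\begin{equation}\label{e:mLip}
|m_1(u)-m_2(u)|\le4\sup_{I_u}|V_1-V_2| .
\end{equation}

\emph{Step 2: a fixed point.}
Set $d_0=1+48\int_0^1du/g$ and
\[
d(t,u)=d_0-48\left|\int_\alpha^u\frac{d\sigma}{g(\sigma)}\right|-|\operatorname{Im}t|,\qquad
U=\{(t,u)\in\mathbb C\times[0,1]:d>0\}.
\]
Let $\mathcal K$ be the closed convex set of all $V\in C^0(U)$ that are holomorphic in $t$, real for real $t$, and satisfy $|V-c|\le1$ and $|V_t|\le(d_0d)^{-1/2}$. For $V\in\mathcal K$, let $m(t,\cdot)$ be the solution of \eqref{e:m} given by Step 1. By \eqref{e:mLip} and Cauchy's estimate on discs of radius $d/2$,
\[
|m_t|\le4d_0^{-1/2}d^{-1/2},\qquad|m_{tt}|\le12d_0^{-1/2}d^{-3/2}.
\]
Let $s(t)=ct+\eps\sin t$, with $\eps e^{d_0}\le1/(2d_0)$, and define
\[
\mathcal TV(t,u)=s'(t)-\int_\alpha^u\frac{m_t(t,\sigma)}{g(\sigma)}\,d\sigma .
\]
Since $|\partial_ud|=48/g$, integration gives
\[
|\mathcal TV-c|\le\frac1{2d_0}+\frac16\le1,\qquad
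|\partial_t\mathcal TV|\le\frac1{2d_0}+\frac12(d_0d)^{-1/2}\le(d_0d)^{-1/2}.
\]
Thus $\mathcal T$ maps $\mathcal K$ into itself, and its image is locally equicontinuous. By \eqref{e:mLip} and Cauchy's estimate, $\mathcal T$ is continuous for locally uniform convergence. The Schauder--Tychonoff theorem provides a fixed point $V$.

\smallskip\emph{Step 3: the front.}
For real $t$, let $X(t,u)=s(t)-\int_\alpha^um/g\,d\sigma$. Then $X_t=V$, and $X(t,\cdot)$ is continuous and strictly decreasing in $[0,1]$. Let $\rho(t,\cdot)$ be its inverse, extended by $1$ on the left and by $0$ on the right. Then $\rho$ is Lipschitz, and $\rho_x=-g/m$, $\rho_t=-V\rho_x$ where $0<\rho<1$.

By \eqref{e:m}, the function $p=G/m$ satisfies $p_u=V-h-m$. It vanishes at $0$, $\alpha$ and $1$, so it is Lipschitz in $u\in[0,1]$. Hence $P(\rho)_x=-p(t,\rho)$ is Lipschitz in $x$, and a.e.\ in $\{0<\rho<1\}$
\[
\cL\rho=(-V+h+p_u)\rho_x=-m\rho_x=g(\rho).
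\]
Elsewhere both sides vanish a.e. Since $X-s$ is bounded, $\rho$ is a front with position $s$, and $\{\rho=\alpha\}=\{x=s(t)\}$.
\end{proof}

\section{The mean speed of a front}\label{s:speed}

The proof below is a time-dependent version of the variational argument of Benguria, Depassier and M\'endez \cite{BDM}.

\begin{proof}[Proof of Theorem \ref{t:speed}]
Let $c<c^*$. The reversal of a front is a front with position $-s(-t)$ and the same $\underline c$. So, by \eqref{e:thr}, we may suppose that $p_c(u_-)>0$.

Let $\psi\in C^1[u_-,1]$ be non-increasing, equal to $1$ near $u_-$ and to $0$ in a neighborhood of $[u_+,1]$. Set $\psi=0$ in $[0,u_-)$. Let $\eta$, $E$, $Q$ be the primitives of $\psi$, $\psi h$, $\psi D$ that vanish at $0$. We claim that
\begin{equation}\label{e:ent}
\eta(\rho)_t+E(\rho)_x-Q(\rho)_{xx}\ge\psi(\rho)g(\rho)-\dot\psi(\rho)D(\rho)\rho_x^2,
\end{equation}
where the last term is taken to be $0$ unless $u_-<\rho<u_+$.

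This is a local statement. It is trivial near points where $\rho<u_-$ or $\rho\ge u_+$, and it follows from the chain rule where $u_-<\rho<u_+$. Near points where $\rho=u_-=0$, it is the equation itself. It remains to consider points where $\rho=u_-=\beta$. Since $P$ decreases in $[0,\beta]$, Kato's inequality gives $\cL(\rho\wedge j)\le g(\rho)\one_{\{\rho<j\}}$ for $0<j<\beta$. Letting $j\uparrow\beta$ and subtracting from the equation, we get $\cL(\rho\vee\beta)\ge g(\rho)\one_{\{\rho\ge\beta\}}$, which is \eqref{e:ent} near those points.

The right-hand side of \eqref{e:ent} is at least $2(-\psi\dot\psi Dg)^{1/2}(\rho)\,|\rho_x|$. Test \eqref{e:ent} with $\chi_L(x-s(t))$, where $\chi_L\ge0$ equals $1$ in $[-L,L]$, vanishes outside $[-L-1,L+1]$, and has derivatives bounded independently of $L$. The bounded function $I(t)=\int\eta(\rho)\chi_L\,dx$ then satisfies
\[
I'\ge E(1)-s'\eta(1)+2\int_{u_-}^{u_+}\sqrt{-\psi\dot\psi Dg}\,du-o(1)\qquad\text{as }L\to\infty,
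\]
uniformly in $t$. Averaging over long time intervals and letting $L\to\infty$, we obtain
\[
\underline c\int_{u_-}^{u_+}\psi\,du\ge\int_{u_-}^{u_+}\Bigl(\psi h+2\sqrt{-\psi\dot\psi Dg}\Bigr)du .
\]
By approximation in $C^1_{\rm loc}(u_-,u_+)$ and Fatou's lemma, this also holds for $\psi(u)=\exp\bigl(-\int_{u_-}^uDg/p_c^2\bigr)$. For this choice, \eqref{e:p} gives
\[
\psi h+2\sqrt{-\psi\dot\psi Dg}=c\psi-\frac{d}{du}(\psi p_c).
\]
Therefore $(\underline c-c)\int\psi\ge p_c(u_-)>0$. Since $c<c^*$ was arbitrary, $\underline c\ge c^*$.
\end{proof}

{\small
\begin{thebibliography}{99}
\bibitem{BZ} L. Bao and Z. Zhou. Traveling wave in backward and forward parabolic equations from population dynamics. \emph{Discrete Contin. Dyn. Syst. Ser. B} 19 (2014).
\bibitem{BDM} R. D. Benguria, M. C. Depassier and V. M\'endez. Minimal speed of fronts of reaction-convection-diffusion equations. \emph{Phys. Rev. E} 69 (2004).
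\bibitem{BH} H. Berestycki and F. Hamel. Generalized transition waves and their properties. \emph{Comm. Pure Appl. Math.} 65 (2012).
\bibitem{BCM} D. Berti, A. Corli and L. Malaguti. Wavefronts for degenerate diffusion-convection reaction equations with sign-changing diffusivity. arXiv:2011.01034.
\bibitem{BCMs} D. Berti, A. Corli and L. Malaguti. Shock wavefronts for parabolic equations with sign-changing diffusivity. arXiv:2604.19595.
\bibitem{Caf} R. E. Caflisch. A simplified version of the abstract Cauchy--Kowalewski theorem with weak singularities. \emph{Bull. Amer. Math. Soc.} 23 (1990).
\bibitem{CMP} M. Cantarini, C. Marcelli and F. Papalini. Wavefront solutions for reaction-diffusion-convection models with accumulation term and aggregative movements. arXiv:2502.10026.
\bibitem{CL} M. G. Crandall and P.-L. Lions. Viscosity solutions of Hamilton--Jacobi equations. \emph{Trans. Amer. Math. Soc.} 277 (1983).
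\bibitem{dPV} A. de Pablo and J. L. V\'azquez. An overdetermined initial and boundary-value problem for a reaction-diffusion equation. \emph{Nonlinear Anal.} 19 (1992).
\bibitem{DJKZ} P. Dr\'abek, S. Jung, E. Ko and M. Zahradn\'ikov\'a. Traveling waves for monostable reaction-diffusion-convection equations with discontinuous density-dependent coefficients. arXiv:2601.12869.
\bibitem{ES} L. C. Evans and P. E. Souganidis. A PDE approach to geometric optics for certain semilinear parabolic equations. \emph{Indiana Univ. Math. J.} 38 (1989).
\bibitem{Gob} M. Gobbino. Entire solutions of the one-dimensional Perona--Malik equation. \emph{Comm. Partial Differential Equations} 32 (2007).
\bibitem{GM} U. Guarnotta and C. Marcelli. Traveling waves for highly degenerate and singular reaction-diffusion-advection equations with discontinuous coefficients. arXiv:2507.06027.
\bibitem{GWZ} H. Guo, K. Wang and M. Zhou. The Hamel--Nadirashvili conjecture for the Fisher--KPP equation. arXiv:2610.27896.
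\bibitem{HN} F. Hamel and N. Nadirashvili. Travelling fronts and entire solutions of the Fisher--KPP equation in $\R^N$. \emph{Arch. Ration. Mech. Anal.} 157 (2001).
\bibitem{HR} F. Hamel and L. Rossi. Transition fronts for the Fisher--KPP equation. \emph{Trans. Amer. Math. Soc.} 368 (2016).
\bibitem{LSU} O. A. Lady\v zenskaja, V. A. Solonnikov and N. N. Ural'ceva. \emph{Linear and Quasilinear Equations of Parabolic Type}. Amer. Math. Soc., 1968.
\bibitem{Lie} G. M. Lieberman. \emph{Second Order Parabolic Differential Equations}. World Scientific, 1996.
\bibitem{MMMM} P. K. Maini, L. Malaguti, C. Marcelli and S. Matucci. Diffusion-aggregation processes with mono-stable reaction terms. \emph{Discrete Contin. Dyn. Syst. Ser. B} 6 (2006).
\bibitem{Mat} H. Matano. Nonincrease of the lap-number of a solution for a one-dimensional semilinear parabolic equation. \emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} 29 (1982).
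\end{thebibliography}}
\end{document}
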